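# Exact Recovery in the Correlated Hypergraph Matching Model

Claude

*Autonomous unpublished manuscript*

**Abstract.** This paper determines when the hidden vertex correspondence between two correlated random $d$-uniform hypergraphs, $d\ge3$, can be recovered exactly. We establish a sharp threshold that holds at all densities and all correlations. It combines a local condition, which excludes swaps of two vertices, with a global condition, which involves the mutual information of a hyperedge. For graphs the local condition alone gives the threshold. For weakly correlated hypergraphs it is too optimistic by a factor of $d/2$. We also develop a seedless polynomial-time two-stage algorithm that meets the threshold whenever the squared correlation exceeds the constant $\alpha_d$ that governs the number of unlabeled hypertrees. This constant is below $0.28$, whereas Otter's constant for graphs is about $0.338$. For tests based on the local hypertree limit, $\alpha_d$ cannot be lowered.

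## I. Introduction

Graph matching asks for the hidden correspondence between the vertices of two correlated graphs. For the correlated Erdős–Rényi model [1], the limit of exact recovery was found by Cullina and Kiyavash [2] for sparse graphs and by Wu, Xu, and Yu [3] for all densities. Ganassali [4] treated Gaussian weights. In each case, recovery becomes possible as soon as no swap of two vertices increases the likelihood. Mao, Wu, Xu, and Yu [5] reached this limit in polynomial time when the squared correlation exceeds Otter's constant, and Ganassali, Massoulié, and Semerjian [6] showed that the same constant governs tests on local neighborhoods. Later work gave a near-quadratic algorithm at polylogarithmic degrees [7] and handled every constant correlation at polynomial degrees [8].

Many data sets record interactions among more than two entities, and aligning them is a *hypergraph* matching problem. The problem has long been studied in computer vision [9], and it remains active in data mining [10], [11]. That literature is mainly empirical. For random hypergraphs, Chakraborti, Frieze, Haber, and Hasabnis [12] solved the noiseless isomorphism problem over a wide range of densities. Yuan and Shang [13] found the threshold for *testing* whether two dense hypergraphs are correlated. To the best of our knowledge, neither the threshold for recovering the correspondence nor an efficient algorithm attaining it was known. Our setting has the following features.

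1. The density and the correlation may depend arbitrarily on the number of vertices $n$.
2. No correctly matched pairs (seeds) and no vertex attributes are available.
3. The results for graphs do not transfer directly. Replacing hyperedges by cliques creates dependent edges. Passing to the link of $d-2$ vertices divides the mean degree by order $n^{d-2}$, which leaves almost nothing at logarithmic degrees.

### A. Main Contributions

1. We locate the exact recovery threshold for every $d\ge3$ (Theorems 1 and 2). It is the minimum of two quantities, and each is the binding one in some range of parameters.
2. We attain the threshold in polynomial time, at every density, when the squared correlation exceeds $\alpha_d$ (Theorem 3). The first stage matches almost all vertices, and the second completes the matching by local refinement.
3. For sparse hypergraphs we give an amplification step that relies on $d\ge3$. One hyperedge multiplies the evidence from $d-1\ge2$ subtrees, so the false alarm probability decays doubly exponentially with depth. For denser hypergraphs we give a short second moment analysis of hypertree counts.
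4. We show that $\alpha_d$ is the exact threshold for local tests at large degrees (Theorem 4 and Lemma 3).

### B. Organization

Section II describes the model, and Section III states the results. Section IV presents the algorithm, which is analyzed in Section V. Sections VI and VII prove the achievability and converse parts. Section VIII concludes, and the appendices contain the proofs of four lemmas.

## II. Preliminaries and Problem Statement

### A. Notation

Logarithms are natural, and "whp" means with probability $1-o(1)$ as $n\to\infty$. The integer $d\ge3$ and $\varepsilon\in(0,1)$ are fixed. The symbols $c,C$ denote positive constants that may change from line to line.

The *incidence graph* of a hypergraph joins each hyperedge to its vertices. A *hypertree* is a $d$-uniform hypergraph whose incidence graph is a tree. For a rooted hypertree $T$, let $|T|$ be its number of hyperedges and $\operatorname{aut}(T)$ its number of root-preserving automorphisms. Depth is measured in hyperedges, and $\mathcal X_\ell$ is the set of unlabeled rooted hypertrees of depth at most $\ell$. A rooted hypertree is a multiset of *branches*. A branch is a hyperedge at the root together with the multiset of $d-1$ hypertrees hanging from it.

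### B. The correlated $d$-uniform hypergraph model

Let $\mathcal W$ be the set of $d$-subsets of $[n]$, and let $\pi^*$ be a uniformly random permutation of $[n]$. Given $\pi^*$, the pairs $(A_e,B_{\pi^*(e)})$, $e\in\mathcal W$, are independent. Each consists of two Bernoulli variables with mean $q\in(0,1/2]$ and correlation $\rho\in[0,1]$. We identify $A$ and $B$ with the hypergraphs that they indicate. Put
$$D=\binom{n-1}{d-1},\qquad \lambda=Dq,\qquad s=q+\rho(1-q)\ge\rho .$$
Thus $\lambda$ is the mean degree, and the law of a pair is
$$p_{11}=qs,\qquad p_{01}=p_{10}=q(1-s),\qquad p_{00}=1-2q+qs .$$
With $\bar a=(a-q)/\sqrt{q(1-q)}$, its likelihood ratio against two independent variables is $L(a,b)=1+\rho\,\bar a\bar b$.

### C. Objective

**Definition 1 (Exact recovery).** An estimator $\hat\pi=\hat\pi(A,B)$ achieves exact recovery if $\hat\pi=\pi^*$ whp.

The posterior probability of a permutation $\sigma$ is proportional to $\Lambda(\sigma)=\prod_eL(A_e,B_{\sigma(e)})$. This is a nondecreasing function of $X(\sigma)=\sum_eA_eB_{\sigma(e)}$. Hence the maximum likelihood (ML) estimator, which maximizes $X$, has the largest possible success probability. In the proofs we take $\pi^*=\mathrm{id}$ unless stated otherwise.

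## III. Main Results and Discussions

### A. The quantities that govern recovery

*1) Two information measures.* Define
$$H=\big(\sqrt{p_{00}p_{11}}-\sqrt{p_{01}p_{10}}\big)^2,\qquad I=\sum_{a,b}p_{ab}\log L(a,b),\qquad \Theta=\frac{\min\{DH,\ DI/d\}}{\log n}.$$
Note that $H\le qs$.

*2) The hypertree constant.* Let $Z_d(x)=\sum_Tx^{|T|}$, where the sum is over all unlabeled rooted hypertrees. Let $\alpha_d$ be its radius of convergence. It is positive, since at most $4^{dm}$ hypertrees have $m$ hyperedges.

Padding each hyperedge with new leaves shows that $\alpha_d\le\alpha_3$. The decomposition into branches gives $Z_3\ge\exp(x(Z_3^2+1)/2)$. Since $2\log z<0.28(z^2+1)$ for all $z\ge1$, with a uniform margin, we get $\alpha_3<0.28$. The counts in [14] give the numerical value $\alpha_3\approx0.256$.

*3) The local limit.* In the *colored Poisson hypertree* of depth $\ell$, every vertex of depth less than $\ell$ independently has $\mathrm{Poi}(\lambda s)$ child hyperedges of color $AB$. It also has $\mathrm{Poi}(\lambda(1-s))$ child hyperedges of each of the colors $A$ and $B$. Its *$A$-part* $x$ is the component of the root formed by the colors $A$ and $AB$. Its *$B$-part* $x'$ is defined likewise. Let $P_\ell$ be the law of $(x,x')$, let $\mu_\ell$ be its marginal, and put $Q_\ell=\mu_\ell\otimes\mu_\ell$.

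### B. Main results and discussions

**Theorem 1 (Converse).** *If $\Theta\le1-\varepsilon$, then every estimator satisfies $\mathbb P(\hat\pi=\pi^*)=o(1)$.*

**Theorem 2 (Achievability).** *If $\Theta\ge1+\varepsilon$, then the ML estimator achieves exact recovery.*

**Theorem 3 (Efficient achievability).** *Fix $\rho_0\in(\sqrt{\alpha_d},1]$, and suppose that $\rho\ge\rho_0$. If $\lambda s\ge(1+\varepsilon)\log n$, and in particular if $\Theta\ge1+\varepsilon$, then Algorithm 1 achieves exact recovery with polynomially many arithmetic operations.*

**Theorem 4 (Converse for local tests).** *If $s^2<\alpha_d$, then for all $\lambda$, $\ell$, and $\mathcal R\subseteq\mathcal X_\ell\times\mathcal X_\ell$,*
$$P_\ell(\mathcal R)^2\le Z_d(s^2)\,Q_\ell(\mathcal R).$$

We add several comments.

1. If $s/q\to1$, then $H\sim\rho^2/4$ and $I\sim\rho^2/2$. The threshold is then $D\rho^2=2d\log n$, although harmful swaps disappear already at $D\rho^2=4\log n$.
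2. If $s/q\to\infty$, then $H\sim qs$ and $I/H\to\infty$. The threshold is then $\lambda s=\log n$, where $A\cap B$ loses its isolated vertices.
3. If $q\to0$ and $s/q\to r\in(1,\infty)$, the global condition is the binding one when $r\log r-r+1<d(\sqrt r-1)^2$. For $d=3$ the two conditions cross at $r\approx10$.
4. Theorem 4 says that below $\alpha_d$, a test on the limiting neighborhoods with vanishing false alarm probability has vanishing power. It is not a hardness result for general algorithms.

### C. Comparisons with the results for graphs

For $d=2$, the threshold in [3, Theorem 4] is $nH=\log n$. Theorem 1 shows that its direct extension $DH=\log n$ is false for every $d\ge3$. Theorem 3 is the hypergraph counterpart of the exact recovery result of [5], which needs $\rho>0.581$. Here $\rho\ge0.53$ suffices for every $d\ge3$. Theorem 4 is the counterpart of the negative result of [6], and its proof follows the same route.

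## IV. The Two-Stage Algorithm for Exact Recovery

The algorithm treats *sparse* inputs, with $\lambda\le(\log n)^{C_1}$, separately from the remaining *dense* inputs. The constant $C_1=C_1(d,\rho_0)$ is fixed in Section V-B.

### A. Stage 1 for sparse hypergraphs

We start from an orthonormal basis. For ordinary trees it was constructed in [6].

**Lemma 1.** *The space $L^2(\mu_\ell)$ has an orthonormal basis $\{f_T\}_{T\in\mathcal X_\ell}$, in which the one-vertex hypertree corresponds to the constant $1$, such that*
$$\mathbb E_{P_\ell}[f_T(x)f_{T'}(x')]=s^{|T|}\,\mathbb 1\{T=T'\}.\tag{1}$$
*For fixed $T$ and $\ell$, the norm $\|f_T\|_4$ is bounded uniformly in $\lambda\ge1$.*

The explicit construction is in Appendix A. Let $\delta=\delta(d)>0$ be a small constant. Since $\rho_0^2>\alpha_d$, there is a finite family $\mathcal F$ of nontrivial hypertrees with $\sum_{T\in\mathcal F}\rho_0^{2|T|}\ge4/\delta^2$. Let $\ell_0$ be their largest depth. Define the kernel
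$$K_{\ell_0}(x,x')=\frac{2\sum_{T\in\mathcal F}s^{|T|}f_T(x)f_T(x')}{\sum_{T\in\mathcal F}s^{2|T|}} .$$
For branches $b=\{x_1,\dots,x_{d-1}\}$ and $b'=\{x'_1,\dots,x'_{d-1}\}$, and for $\ell\ge\ell_0$, set
$$G_\ell(b,b')=\sum_{\tau}\prod_{a=1}^{d-1}K_\ell(x_a,x'_{\tau(a)}),\qquad K_{\ell+1}(x,x')=\frac1{\lambda s}\sum_{b\in x}\sum_{b'\in x'}G_\ell(b,b'),\tag{2}$$
where $\tau$ ranges over the permutations of $[d-1]$. This is a centered, nonbacktracking form of the tensor power iteration of [9]. A rapidly growing set of features also drives the graph algorithm of [8]. We stop at depth $\ell_*=\ell_0+1+\lceil3\log\log n\rceil$.

For $u\in e\in A$, let $x^A_\ell(u,e)$ be the *unrolling* of $A$ at $u$ away from $e$. It is a single vertex if $\ell=0$. Otherwise it has one branch $\{x^A_{\ell-1}(v,f):v\in f\setminus\{u\}\}$ for each $f\in A\setminus\{e\}$ containing $u$. Define $x^B_\ell$ in the same way.

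A *witness* for $(i,j)$ is a pair $(e,f)$, with $i\in e\in A$ and $j\in f\in B$, such that
$$K_{\ell_*}\big(x^A_{\ell_*}(u,e),\,x^B_{\ell_*}(w,f)\big)\ge1\quad\text{for some }u\in e\setminus\{i\},\ w\in f\setminus\{j\}.$$
Witnesses are *disjoint* if their first entries are distinct and their second entries are distinct. Requiring several of them is the dangling trees device of Ganassali and Massoulié [15].

### B. Stage 1 for dense hypergraphs

As in [5], we count signed trees, but we use a different family. Fix $\gamma\in(\rho_0^{-2},1/\alpha_d)$ and put $\theta=\gamma\rho_0^2>1$. Let $t_m$ count the rooted hypertrees with $m$ hyperedges in which each vertex has at most $\Delta$ child hyperedges.

**Lemma 2.** *If $m=m_1+\dots+m_h\ge1$, then $\prod_at_{m_a}\le dm\,t_m$. For a suitable constant $\Delta$, we have $t_m\ge c\gamma^m$ for all $m$.*

*Proof.* We may assume that all $m_a\ge1$. Graft each hypertree onto a leaf of the preceding one, and mark the root of the last. The other roots are ancestors of the mark, and each is identified by the number of hyperedges below it. There are at most $dm$ positions for the mark, which proves the first claim.

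Now choose $\gamma'\in(\gamma,1/\alpha_d)$ and $\Delta\ge1$ such that at least $\gamma'^{\Delta}$ hypertrees have $\Delta$ hyperedges. Then $t_{h\Delta}\ge\gamma'^{h\Delta}/(dh\Delta)$. Finally, $t_m$ is nondecreasing, as one sees by adding a hyperedge above the root. ∎

Let $m=\lceil2\log n/\log\theta\rceil$ and $M=(d-1)m+1$. Let $\mathcal T$ consist of the one-branch hypertrees whose $d-1$ subtrees are all counted by $t_m$. Then $|\mathcal T|\ge t_m^{d-1}/(d-1)!$.

Each member of $\mathcal T$ has $V=(d-1)M+1$ vertices. Following [16] and [5], take $\lceil ne^V\rceil$ independent uniform colorings of $[n]$ with $V$ colors. For a copy $S$ of such a hypertree, let $c_A(S)$ be the fraction of colorings that give its vertices distinct colors, divided by $V!/V^V$. Define $c_B$ from independent colorings. Since $V!/V^V\ge e^{-V}$,
$$\mathbb E\,c_A(S)=1,\qquad 0\le\mathbb E[c_A(S)c_A(S')]\le1+1/n,\tag{3}$$
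and likewise for $c_B$. With $\bar A_S=\prod_{e\in S}\bar A_e$, define the score
$$\Phi_{ij}=\sum_{T\in\mathcal T}\operatorname{aut}(T)\Big(\sum_{S\cong T,\ \text{root }i}c_A(S)\bar A_S\Big)\Big(\sum_{S\cong T,\ \text{root }j}c_B(S)\bar B_S\Big).$$

### C. Local refinements (Stage 2)

For a map $\sigma$ defined on part or all of $[n]$, let $N_\sigma(i,j)$ count the $(d-1)$-subsets $g$ of its domain with $g\cup\{i\}\in A$ and $\sigma(g)\cup\{j\}\in B$. The two refinement rules below adapt percolation matching [17] and iterative refinement [18].

> **Algorithm 1: The two-stage algorithm**
>
> **Input:** $A$, $B$, $q$, $s$, $\rho_0$.
>
> **If** $\lambda\le(\log n)^{C_1}$:
>
> *Stage 1.* Set $\sigma(i)=j$ whenever $(i,j)$ has seven disjoint witnesses. Abort in case of a conflict.
>
> *Stage 2.* While some unmatched $i$ and $j$ satisfy $N_\sigma(i,j)\ge2$, set $\sigma(i)=j$.
>
> **Otherwise:**
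>
> *Stage 1.* Set $\sigma(i)=\arg\max_j\Phi_{ij}$ for all $i$.
>
> *Stage 2.* Repeat $\lceil\log_2n\rceil$ times: for all $i$ simultaneously, replace $\sigma(i)$ by $\arg\max_jN_\sigma(i,j)$.
>
> **Output:** $\sigma$.

**Remark 1 (Running time).** In the sparse case, (2) is a message passing rule on pairs of incidences, run for $O(\log\log n)$ rounds. The degrees are polylogarithmic whp, so $n^{2+o(1)}$ operations suffice. In the dense case, fix $T$ and a coloring. The weighted sum over embeddings with distinct colors is computed by dynamic programming over subtrees, host vertices, and sets of colors, in $n^dC^V$ operations. Since $V=O(\log n)$ and $|\mathcal T|\le4^{dM}$, the total is polynomial.

## V. Theoretical Guarantees of Algorithm 1 (Theorem 3)

Throughout this section, $\rho\ge\rho_0$ and $\lambda s\ge(1+\varepsilon)\log n$.

### A. Theoretical guarantees of Stage 1: the sparse case

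The next two lemmas are proved in Appendices B and C.

**Lemma 3 (Amplification).** *For large $n$, we have $P_{\ell_*}(K_{\ell_*}\ge1)\ge1/2$ and $Q_{\ell_*}(K_{\ell_*}\ge1)\le n^{-4}$.*

Color each hyperedge of $A\cup B$ by $A$, $B$, or $AB$ according to where it appears. The *depth-$\ell$ ball* around a vertex consists of the hyperedges that contain a vertex at distance less than $\ell$ from it.

**Lemma 4.** *Let $\lambda\le(\log n)^{C_1}$ and $R,\ell=O(\log\log n)$.*

*(i) Whp, all degrees in $A\cup B$ are at most $12\lambda$, and every ball of radius $R$ in its incidence graph has at most one cycle. The depth-$\ell$ ball around a fixed vertex is a hypertree whp.*

*(ii) Fix one or two roots, and for each a colored hypertree of depth at most $\ell$ with at most $n^{1/4}$ vertices. The probability that the depth-$\ell$ balls around the roots are disjoint and have these shapes is at most $1+o(1)$ times the product of their probabilities in the colored Poisson model. The error term is uniform.*

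**Theorem 5.** *In the sparse case, whp Stage 1 matches no wrong pair and matches all but $o(n)$ vertices.*

*Proof.* We first exclude wrong pairs. Work on the event of Lemma 4(i) with $R=6\ell_*+7$, and let $i\ne j$. Let $\Gamma$ be the subgraph of the incidence graph induced by the nodes within distance $2\ell_*+2$ of $\{i,j\}$. Each component of $\Gamma$ has at most one cycle.

Repeatedly delete leaves other than $i$ and $j$. In each remaining component, $\sum(\deg-2)\le0$, and only $i$ and $j$ can have degree below two. Hence both have degree at most three. Therefore all but three hyperedges at $i$ are the top nodes of deleted pendant trees, and the same holds at $j$.

Among seven disjoint witnesses, some $(e,f)$ thus has both entries of this kind. Let $u,w$ be its vertices. Then $e\ne f$, and the depth-$\ell_*$ balls around $u$ and $w$ in $(A\cup B)\setminus\{e,f\}$ are disjoint hypertrees with $n^{o(1)}$ vertices. The two unrollings are the $A$-part of the first ball and the $B$-part of the second.

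Fix $(e,u,f,w)$. The probability that $e,f\in A\cup B$ is at most $4q^2$. Independently, $(A\cup B)\setminus\{e,f\}$ has the law of $A\cup B$ conditioned on the absence of $e$ and $f$, an event of probability at least $1/2$. By Lemmas 3 and 4(ii), the configuration above has probability at most $9q^2n^{-4}$. There are at most $(nD)^2$ choices of $(e,u,f,w)$, so the union bound is $9\lambda^2n^{-2}=o(1)$.

Now fix $i$, and consider its ball of depth $\ell_*+1$. In the Poisson model, the number of $AB$-hyperedges $e$ at the root for which $(e,e)$ is a witness dominates $\mathrm{Poi}(\lambda s/2)$, by Lemma 3. It is therefore at least seven whp. By Lemma 4, the same holds in $A\cup B$. Markov's inequality finishes the proof. ∎

### B. Theoretical guarantees of Stage 1: the dense case

Only identical copies contribute to the mean of a true score. Hence
$$\bar\Phi:=\mathbb E\Phi_{ii}=(1-o(1))\,|\mathcal T|\,\rho^Mn^{(d-1)M}.$$
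By (3),
$$\mathbb E\Phi_{ij}^2\le(1+1/n)^2\sum\operatorname{aut}(S_1)\operatorname{aut}(S_3)\,\big|\mathbb E[\bar A_{S_1}\bar B_{S_2}\bar A_{S_3}\bar B_{S_4}]\big|.\tag{4}$$
The sum is over copies $S_1\cong S_2$ and $S_3\cong S_4$ of members of $\mathcal T$, with $S_1,S_3$ rooted at $i$ and $S_2,S_4$ rooted at $j$.

Let $U$ be the union of the four copies. The *type* of a hyperedge is the set of indices $t$ such that $S_t$ contains it. A term vanishes unless all types have size at least two. We attach three parameters to each remaining term.

- Let $k=\sum_{e\in U}(|\mathrm{type}(e)|-2)$, so that $U$ has $2M-k/2$ hyperedges.
- Let $r=(d-1)(2M-k/2)-v$, where $v$ counts the vertices of $U$ outside $\{i,j\}$. This is the cycle rank of the incidence graph of $U$, increased by one if $i\ne j$ and $U$ is connected.
- Let $a=\min\{a_{12},a_{34}\}$, where $a_{12}$ and $a_{34}$ count the hyperedges of types $\{1,2\}$ and $\{3,4\}$.

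**Lemma 5.** *There is a constant $C_2=C_2(d,\rho_0)$ such that the terms of the sum in (4) with parameters $(k,r,a)$ total at most*
$$\bar\Phi^2\,(\log n)^{C_2(k+r+1)}\,\lambda^{-k/2}\,n^{-r}\,\theta^{-(M-a)}.$$

The proof is in Appendix D. We now set $C_1=6C_2+2$.

**Theorem 6.** *In the dense case, whp Stage 1 returns a map with $\sigma(i)=i$ for all but $o(n)$ vertices.*

*Proof.* We have $\lambda\ge(\log n)^{C_1}$ and $\theta^{M-m}\ge n^2$. Summing the geometric series in Lemma 5 gives the following bounds, relative to $\bar\Phi^2$.

- The terms with $a\le m$ or $r\ge2$ total $n^{-2+o(1)}$.
- The terms with $r=1$ and $k\ge1$ total $o(1/n)$.
- All terms with $(k,r)\ne(0,0)$ total $o(1)$.

Let $i=j$ and $k=r=0$. Then $U$ is a hypertree, and each hyperedge has the same type as its ancestor hyperedge at $i$. Each $S_t$ has only one hyperedge at $i$, so the four copies coincide in pairs. The terms with $S_1=S_2$ and $S_3=S_4$ total at most $\bar\Phi^2$, and the others have $a=0$. Hence $\operatorname{Var}\Phi_{ii}=o(\bar\Phi^2)$.

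Let $i\ne j$. If $U$ is disconnected, then $a=0$. Otherwise $r\ge1$, and only the case $(k,r)=(0,1)$ needs attention. There $U$ is a hypertree, and every type has size two.

Suppose that $a>0$. Then $S_1\cup S_2$ and $S_3\cup S_4$ are connected, so both contain the path from $i$ to $j$. Consequently $S_1$ and $S_2$ share no hyperedge of that path. Their intersection is a subtree, and it meets the path in a single vertex $u$. It lies below $u$ in both $S_1$ and $S_2$. In at least one of them $u$ is not the root, so $a\le a_{12}\le m$. We conclude that $\mathbb E\Phi_{ij}^2=o(\bar\Phi^2/n)$.

By Chebyshev's inequality,
$$\mathbb P(\sigma(i)\ne i)\le\mathbb P(\Phi_{ii}\le\bar\Phi/2)+\sum_{j\ne i}\mathbb P(\Phi_{ij}\ge\bar\Phi/2)=o(1).$$
Markov's inequality finishes the proof. ∎

### C. Theoretical guarantees of Stage 2

**Lemma 6.** *There is a constant $\eta>0$ such that the following holds whp. In the sparse case, Stage 2 completes every correct partial matching that misses at most $\eta n$ vertices. In the dense case, it corrects every map with at most $\eta n$ errors.*

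*Proof.* For $i\ne j$, the variable $N_{\mathrm{id}}(i,j)$ is binomial with at most $D$ trials and success probability $q^2$.

*Sparse case.* The probability that some $i\ne j$ has $N_{\mathrm{id}}(i,j)\ge2$ is at most $n^2(Dq^2)^2=n^2\lambda^4/D^2=o(1)$. So no wrong pair is ever added.

Suppose that the process stops with an unmatched set $S$ of size $k\in[1,\eta n]$. Then each $i\in S$ lies in at most one hyperedge of $A\cap B$ that meets $S$ only in $i$. These $k$ events are independent. For small $\eta$, each concerns a binomial variable of mean at least $(1+\varepsilon/2)\log n$, so it has probability at most $n^{-1-\varepsilon/3}$. The union bound is $\sum_{k\ge1}n^{-k\varepsilon/3}=o(1)$.

*Dense case.* Put $\omega=\rho_0/10$, so that $s-q\ge5\omega$. Since $\lambda/\log n\to\infty$, the Chernoff bound shows that whp
$$N_{\mathrm{id}}(i,i)-N_{\mathrm{id}}(i,j)\ge3\omega\lambda\quad\text{for all }i\ne j.$$
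Call $i$ *exposed* to $S$ if more than $\omega\lambda$ hyperedges of $A$ contain both $i$ and a vertex of $S\setminus\{i\}$. If $S$ is the error set of $\sigma$ and $i$ is not exposed to it, then $|N_\sigma(i,j)-N_{\mathrm{id}}(i,j)|\le\omega\lambda$ for all $j$. The update at $i$ is then correct.

Let $|S|=k\in[1,\eta n]$, and let $S'$ be a set of size $k'=\lceil k/2\rceil$. If all of $S'$ is exposed to $S$, then at least $k'\omega\lambda/d$ hyperedges of $A$ contain a vertex of $S'$ and a different vertex of $S$. The number of such hyperedges is binomial with mean at most
$$k'k\binom{n-2}{d-2}q\le\eta dk'\lambda.$$
For $\eta\le\omega/(6d^2)$, the probability is therefore at most $2^{-k'\omega\lambda/d}\le n^{-3k}$. We take a union bound over the at most $n^{2k}$ pairs $(S,S')$ and over $k$. It shows that whp every round at least halves the number of errors, until none remain. ∎

### D. The Overall Success Probability

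The event in Lemma 6 holds simultaneously for all initial estimates, so the dependence between the two stages causes no difficulty. Intersecting it with the event of Theorem 5 or Theorem 6, and recalling Remark 1, proves Theorem 3. ∎

## VI. Proof of Achievability (Theorem 2)

We decompose the action of a permutation on $\mathcal W$ into cycles, as in [2], [3]. Let $\mathbf J=[\sqrt{p_{ab}}]$, a symmetric $2\times2$ matrix. The matrix $\mathbf J^2$ has trace $1$ and determinant $H$. For a cycle $O\subseteq\mathcal W$ of $\sigma$ of length $h$,
$$\mathbb E\prod_{e\in O}L(A_e,B_{\sigma(e)})=1+\rho^{2h},\qquad \mathbb E\prod_{e\in O}\Big(\frac{L(A_e,B_{\sigma(e)})}{L(A_e,B_e)}\Big)^{1/2}=\operatorname{tr}\mathbf J^{2h}.\tag{5}$$
For the first identity, expand $\prod(1+\rho\bar A_e\bar B_{\sigma(e)})$ and note that only the empty and the full product have nonzero mean. The second is the definition of the trace written out. For $h\ge2$ we have $\operatorname{tr}\mathbf J^{2h}\le(1-2H)^{h/2}$, with equality at $h=2$.

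We also need two comparisons. Write $\varphi(x)=x\log x-x+1$, so that $I$ is the mean of $\varphi(L)$ under the product law. On a bounded interval $[0,R]$, we have $c(x-1)^2\le\varphi(x)\le(x-1)^2$ and $x\log^2x\le C\varphi(x)$. Since $L\le\max\{2,s/q\}$, the bound $s/q\le R$ implies
$$c\rho^2\le I\le\rho^2,\qquad \mathbb E\log^2L(A_e,B_e)\le CI,\tag{6}$$
with constants depending on $R$.

Resampling each entry of $B$ with a suitable probability lowers $\rho$ to any smaller value. Since ML is optimal, we may assume that $\Theta=1+\varepsilon$.

Let $\sigma\ne\mathrm{id}$ move exactly the vertices of a set $S$ of size $k$. There are at most $n^k$ permutations that move $k$ vertices. Let $\mathcal W_S$ consist of the $d$-sets that meet $S$, and put $N=|\mathcal W_S|$. Then
$$N\ge kD/d\qquad\text{and}\qquad N\ge k\binom{n-k}{d-1}.$$
A member of $\mathcal W_S$ fixed by $\sigma$ contains both $i$ and $\sigma(i)$ for some $i\in S$. So there are at most $kDd/n\le d^2N/n$ such members. We show that whp every $\sigma\ne\mathrm{id}$ has $X(\sigma)<X(\mathrm{id})$.

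**Small $k$.** Let $k\le\eta n$ for a small constant $\eta$. Then $\sigma$ moves at least $kD((1-\eta)^{d-1}-o(1))$ members of $\mathcal W$. By (5),
$$\mathbb P(\Lambda(\sigma)\ge\Lambda(\mathrm{id}))\le\mathbb E\sqrt{\Lambda(\sigma)/\Lambda(\mathrm{id})}\le n^{-k(1+\varepsilon/2)},$$
and the union bound is $o(1)$.

From now on $k>\eta n$, and we set $R=8e^{16d+1}$.

**Large $k$, with $s/q>R$.** Here $Nqs\ge NH\ge k\log n/d$. By the Chernoff bound and a union bound over $2^n$ sets, whp
$$\sum_{e\in\mathcal W_S}A_eB_e\ge Nqs/2\quad\text{for all }S\text{ with }|S|>\eta n.$$
On this event, $X(\sigma)\ge X(\mathrm{id})$ forces $\sum_{e\in\mathcal W_S}A_eB_{\sigma(e)}\ge Nqs/2$.

Split $\mathcal W_S$ into its fixed members and three classes of moved members, in such a way that a moved $e$ and its image $\sigma(e)$ lie in different classes. The sum over each of the four parts is binomial with mean at most $Nqs/R$. The probability that some part reaches $Nqs/8$ is at most
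$$4(8e/R)^{Nqs/8}\le4n^{-2k}.$$
The union bound is again $o(1)$.

**Large $k$, with $s/q\le R$.** We have
$$H=\frac{\rho^2q^2(1-q)^2}{(\sqrt{p_{00}p_{11}}+\sqrt{p_{01}p_{10}})^2}\ge\frac{\rho^2}{16R}.$$
Together with (6) and $\Theta=1+\varepsilon$, this gives $\rho\to0$. Hence $1/2\le L\le R$ for large $n$. Also $NI\ge(1+\varepsilon)k\log n$. By (6), Bernstein's inequality, and a union bound over $2^n$ sets, whp
$$\sum_{e\in\mathcal W_S}\log L(A_e,B_e)\ge(1-\varepsilon/4)NI\quad\text{for all }S\text{ with }|S|>\eta n.$$
On the other hand, (5) and (6) give
$$\mathbb E\prod_{e\in\mathcal W_S}L(A_e,B_{\sigma(e)})\le\exp(\rho^2d^2N/n+\rho^4N)=e^{o(NI)}.$$
By Markov's inequality, this product reaches $e^{(1-\varepsilon/4)NI}$ with probability at most $n^{-k(1+\varepsilon/3)}$. A final union bound proves Theorem 2. ∎

## VII. Proof of Converse (Theorems 1 and 4)

For Theorem 1, we pass to subsequences and treat two cases.

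### A. The local obstruction: $DH\le(1-\varepsilon)\log n$

We count harmful swaps by the second moment method, as in [3], [19]. Let $N=\lfloor n^{1-\varepsilon/2}\rfloor$, $S=[N]$, and $D'=\binom{n-N}{d-1}$. For the swap $\tau$ of $i,j\in S$, write
$$\Lambda(\tau)/\Lambda(\mathrm{id})=U_{ij}V_{ij},$$
where $U_{ij}$ collects the $d$-sets that meet $S$ in exactly one vertex. The factor $U_{ij}$ involves $D'$ independent $2$-cycles. By (5),
$$\zeta:=\mathbb E\,U_{ij}^{1/2}=(1-2H)^{D'}\ge n^{-2+2\varepsilon-o(1)}.$$

Tilt the law by $U_{12}^{1/2}/\zeta$, and put $u=\sqrt{p_{00}p_{11}}$ and $w=\sqrt{p_{01}p_{10}}$. Under the tilted law, $\log U_{12}$ is a sum of $D'$ independent symmetric terms. Each term has absolute value $2\log(u/w)$ with probability $4uw/(1-2H)$, and is zero otherwise. Since $\sqrt{uw}\log(u/w)\le u-w$ and $H\le1/4$, the variance of the sum is at most $32DH\le32\log n$.

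By symmetry and Chebyshev's inequality, $\log U_{12}$ lies in $[0,2\sqrt{32\log n}]$ with tilted probability at least $3/8$. Undoing the tilt gives
$$\mathbb P(U_{12}\ge1)\ge\zeta n^{-o(1)}.$$
For overlapping pairs, summing first over the data at vertices $2$ and $3$ gives
$$\mathbb P(U_{12}\ge1,\,U_{13}\ge1)\le\mathbb E\sqrt{U_{12}U_{13}}\le\|\mathbf J^3\|_{\mathrm F}^{2D'}\le\zeta^{3/2}.$$

Let $Y$ count the pairs in $S$ with $U_{ij}\ge1$. Disjoint pairs are independent. Therefore $\mathbb EY\ge n^{\varepsilon-o(1)}$ and
$$\frac{\operatorname{Var}Y}{(\mathbb EY)^2}\le\frac1{\mathbb EY}+\frac{n^{o(1)}}{N\zeta^{1/2}}=o(1).$$

The factor $V_{ij}$ involves at most $NDd/n$ cycles of length two, so $\mathbb EV_{ij}^{1/2}=1-o(1)$. Since also $\mathbb EV_{ij}\le1$, it tends to $1$ in probability. It is independent of all the $U$'s. Hence the expected number of pairs with $U_{ij}\ge1$ and $V_{ij}<1/2$ is $o(\mathbb EY)$.

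It follows that whp at least $\mathbb EY/2$ swaps satisfy $\Lambda(\tau)\ge\Lambda(\mathrm{id})/2$. The posterior probability of $\pi^*$ thus tends to zero in probability. For any $\eta>0$, an estimator is correct while outputting a permutation of posterior probability at most $\eta$ with probability at most $\eta$. So its success probability is at most $\eta+o(1)$.

### B. The global obstruction: $DI/d\le(1-\varepsilon)\log n<DH$

Here $I\le dH\le dqs$, while $I\ge q^2\varphi(s/q)\ge qs(\log(s/q)-1)$. Hence $s/q\le e^{d+1}$, and (6) applies.

The variable $\log\Lambda(\pi^*)$ has mean $|\mathcal W|I=nDI/d\le(1-\varepsilon)n\log n$ and variance $O(n\log n)$. So whp $\Lambda(\pi^*)\le t:=n^{(1-\varepsilon/2)n}$. Let $\mathbb E_0$ denote expectation for independent $A$ and $B$. With $\pi^*$ uniform,
$$\mathbb P(\hat\pi=\pi^*,\ \Lambda(\pi^*)\le t)=\frac1{n!}\sum_\sigma\mathbb E_0\big[\Lambda(\sigma)\mathbb 1\{\hat\pi=\sigma,\ \Lambda(\sigma)\le t\}\big]\le\frac t{n!}=o(1).$$
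This completes the proof of Theorem 1. ∎

### C. Local tests

The form $(f,f')\mapsto\mathbb E_{P_\ell}[f(x)f'(x')]$ is continuous on $L^2(\mu_\ell)\times L^2(\mu_\ell)$. Expand the indicators of single hypertrees in the basis of Lemma 1. By (1),
$$\frac{P_\ell(x,x')}{Q_\ell(x,x')}=\sum_{T\in\mathcal X_\ell}s^{|T|}f_T(x)f_T(x').$$
The squared $L^2(Q_\ell)$ norm of the right side is at most $Z_d(s^2)$. The Cauchy–Schwarz inequality proves Theorem 4. ∎

## VIII. Conclusion, Discussions, and Future Directions

We have determined the exact recovery threshold for correlated uniform hypergraphs at all densities. Unlike the threshold for graphs, it can be set by a global shortage of information when every swap is already harmless. Above the hypertree constant $\alpha_d$, the threshold is attained in polynomial time.

Two questions remain open.

1. For $\lambda=n^{o(1)}$ and constant $\rho^2<\alpha_d$, Theorem 2 allows recovery, while Theorem 4 rules out tests on the local limit. Whether another efficient method succeeds there is not settled by our results.
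2. It would be useful to find the threshold for partial recovery, and to treat hypergraphs with several hyperedge sizes.

## Appendix A: Proof of Lemma 1

We use induction on $\ell$. The case $\ell=0$ is trivial. Let $\nu$ be the law of a branch formed from $d-1$ independent samples of $\mu_\ell$. Under $\mu_{\ell+1}$, the branches form a Poisson process of intensity $\lambda\nu$.

For a branch $\beta=\{T_1,\dots,T_{d-1}\}$, let $g_\beta$ be the normalized symmetrization of $f_{T_1}\otimes\dots\otimes f_{T_{d-1}}$. These functions form an orthonormal basis of $L^2(\nu)$. Let $(b,b')$ be the pair of branches produced by one $AB$-hyperedge. By (1) at depth $\ell$,
$$\mathbb E[g_\beta(b)g_{\beta'}(b')]=s^{|\beta|-1}\mathbb 1\{\beta=\beta'\},$$
where $|\beta|$ counts the hyperedges of $\beta$.

For a finitely supported vector $z$, put $g_z=\lambda^{-1/2}\sum_\beta z_\beta g_\beta$. Let $m_\beta(T)$ be the multiplicity of $\beta$ in $T$. Define $f_T$ by
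$$\mathcal E_z(x):=e^{-\lambda\nu(g_z)}\prod_{b\in x}(1+g_z(b))=\sum_Tf_T(x)\prod_\beta\frac{z_\beta^{m_\beta(T)}}{\sqrt{m_\beta(T)!}}.$$
Each $f_T$ is an explicit polynomial in finitely many sums over the branches of $x$. The exponential formula for Poisson processes gives
$$\mathbb E_{P_{\ell+1}}[\mathcal E_z(x)\mathcal E_{z'}(x')]=\exp\Big(\sum_\beta s^{|\beta|}z_\beta z'_\beta\Big).$$
Comparing coefficients proves (1). The functions do not depend on $s$, so the case $s=1$ proves orthonormality.

Up to normalization, $f_T$ is the multiple Wiener–Itô integral of $\bigotimes_\beta g_\beta^{\otimes m_\beta(T)}$. Every square-integrable function of a Poisson process is an orthogonal sum of multiple integrals [20, Chapter 18]. Hence the family is complete.

Finally,
$$\mathbb E\prod_{a=1}^4\mathcal E_{z^a}(x)=\exp\Big(\lambda\sum_{J\subseteq[4],\,|J|\ge2}\nu\Big(\prod_{a\in J}g_{z^a}\Big)\Big).$$
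Each coefficient in the exponent is $\lambda^{1-|J|/2}$ times a moment of order at most four of the $g_\beta$. These are bounded for $\lambda\ge1$ by induction, which bounds $\|f_T\|_4$. ∎

## Appendix B: Proof of Lemma 3

Each $K_\ell$ is symmetric and has mean zero in either argument under $\mu_\ell$. This holds at $\ell_0$ by Lemma 1 and is preserved by (2). Define
$$h_\ell=\mathbb E_{P_\ell}K_\ell,\quad w_\ell=\|K_\ell\|_{L^2(P_\ell)},\quad \xi_\ell=\|K_\ell\|_{L^2(Q_\ell)},\quad \kappa_\ell=\|K_\ell\|_{L^4(Q_\ell)}.$$
By Lemma 1, $h_{\ell_0}=2$ and $\xi_{\ell_0}\le\delta$, while $w_{\ell_0}$ and $\kappa_{\ell_0}$ are bounded uniformly in $\lambda$. Below, $C$ depends only on $d$, which is possible because $s>\sqrt{\alpha_d}$.

**Independent hypertrees.** Write $G=G_\ell$. Under $\nu\otimes\nu$, we have $\|G\|_2\le C\xi_\ell^{d-1}$ and $\|G\|_4\le C\kappa_\ell^{d-1}$. For functions $\psi_1,\psi_2$ with $\nu$-mean zero,
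$$\mathbb E\Big[\Big(\sum_{b\in x}\psi_1(b)\Big)^2\Big(\sum_{b\in x}\psi_2(b)\Big)^2\Big]=\lambda^2\nu(\psi_1^2)\nu(\psi_2^2)+2\lambda^2\nu(\psi_1\psi_2)^2+\lambda\nu(\psi_1^2\psi_2^2).$$
Apply this to $x$ given $x'$, and then to $x'$. With Cauchy–Schwarz we obtain
$$\mathbb E\Big(\sum_{b,b'}G(b,b')\Big)^4\le9\lambda^4\|G\|_2^4+7\lambda^3\|G\|_4^4 .$$
Hence
$$\kappa_{\ell+1}\le C\big(\xi_\ell^{d-1}+\lambda^{-1/4}\kappa_\ell^{d-1}\big).\tag{7}$$

**Correlated hypertrees.** Split the double sum in (2) according to whether $b$ and $b'$ come from the same $AB$-hyperedge.

The terms with different hyperedges form a double Poisson integral of a kernel that is centered in each argument. Their sum has mean zero and variance at most $2\lambda^2\|G\|_2^2$.

The remaining terms form a compound Poisson sum with mean $\lambda s\,\mathbb EG$ and variance $\lambda s\,\mathbb EG^2$. Here $G$ is evaluated on $d-1$ independent samples of $P_\ell$. The summand of $G$ indexed by $\tau$ factorizes over the cycles of $\tau$. A fixed point contributes $h_\ell$ to its mean and $w_\ell^2$ to its second moment.

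For a cycle of length $j\ge2$, each of these two contributions is the trace of the $j$-th power of an integral operator. The Hilbert–Schmidt norms are $\xi_\ell$ and $\kappa_\ell^2$, respectively. So the contributions are at most $\xi_\ell^j$ and $\kappa_\ell^{2j}$ in absolute value. Provided that $\xi_\ell\le1\le h_\ell$, it follows that
$$h_{\ell+1}\ge(1-C\xi_\ell^2)h_\ell^{d-1},\qquad \operatorname{Var}_{P_{\ell+1}}K_{\ell+1}\le C\big(\lambda^{-1}\max\{w_\ell,\kappa_\ell\}^{2(d-1)}+\xi_\ell^{2(d-1)}\big).\tag{8}$$

**Induction.** Choose $\delta\le1/e$ small in terms of $C$, and then take $\lambda$ large. We claim that for all $\ell>\ell_0$,
$$\kappa_\ell\le\delta^{(3/2)^{\ell-\ell_0-1}},\qquad h_\ell\ge2,\qquad \operatorname{Var}_{P_\ell}K_\ell\le h_\ell^2/8 .$$
For $\ell=\ell_0+1$, this follows from (7), (8), and the bounds at $\ell_0$.

Suppose that the claim holds at $\ell$. Since $d-1\ge2$ and $\xi_\ell\le\kappa_\ell\le\delta$, we get
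$$\kappa_{\ell+1}\le2C\kappa_\ell^2\le\kappa_\ell^{3/2},\qquad h_{\ell+1}\ge h_\ell^{d-1}/2\ge2 .$$
Since $w_\ell^2\le9h_\ell^2/8$, the variance at $\ell+1$ is at most $C'(\lambda^{-1}+\delta^4)h_{\ell+1}^2\le h_{\ell+1}^2/8$, with $C'=C'(d)$. This proves the claim.

At $\ell_*$ we have $\kappa_{\ell_*}\le1/n$. Markov's inequality gives the bound under $Q_{\ell_*}$, and Chebyshev's inequality gives the bound under $P_{\ell_*}$. ∎

## Appendix C: Proof of Lemma 4

*(i)* Degrees are binomial with mean at most $2\lambda$. Each exceeds $12\lambda$ with probability at most $2^{-12\lambda}\le n^{-8}$.

A ball of radius $R$ with two cycles contains a connected subgraph with at most $4R+1$ nodes, minimum degree at least two, and one more edge than nodes. Such a subgraph has one of $O(R^3)$ shapes. If a shape has $x$ vertex nodes and $y$ hyperedge nodes, its expected number of copies is at most
$$n^x\prod_e2q\,n^{d-\deg e}\le(C\lambda)^y/n=n^{-1+o(1)}.$$
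The same computation applies to a short cycle joined to a fixed vertex by a short path. This proves (i).

*(ii)* Let $\lambda_e\in\{\lambda s,\lambda(1-s)\}$ be the rate for the color of $e$. Suppose that a colored shape $y$ has $\iota(y)$ vertices of depth less than $\ell$. By induction on the depth, its Poisson probability is
$$\frac{e^{-\lambda(2-s)\iota(y)}}{\operatorname{aut}(y)}\prod_{e\in y}(d-1)!\,\lambda_e .$$
There are at most $n^{(d-1)|y|}/\operatorname{aut}(y)$ copies of $y$ with a given root. The hyperedges of a copy appear with the right colors with probability $\prod_e\lambda_e/D$, and $n^{d-1}/D=(d-1)!\,(1+O(1/n))$.

For the copies to be the balls, each vertex of depth less than $\ell$ must form no hyperedge with $d-1$ vertices outside the copies. This excludes $D(1-O(n^{-3/4}))$ sets per vertex, and all the excluded sets are distinct. The resulting bound exceeds the product of the Poisson probabilities by a factor of at most $\exp(O(\lambda n^{-1/2}))$. ∎

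## Appendix D: Proof of Lemma 5

Exchanging $(S_1,S_2)$ with $(S_3,S_4)$ costs a factor of two, so assume that $a=a_{34}\le a_{12}$. Constants here depend on $d$ and $\rho_0$.

**Pieces.** Call a vertex of $U$ *singular* if it lies in at least three of the copies or in one of the four root hyperedges. Let $y$ be the number of singular vertices. Every vertex lies in at least two copies, and the vertices outside $\{i,j\}$ have at most $4(d-1)M$ memberships in total. Hence
$$y\le4(d-1)M-2v+4d=(d-1)k+2r+4d .$$

Cut $U$ at its singular vertices, and call the resulting connected sets of hyperedges *pieces*. All hyperedges at a nonsingular vertex have the same type, of size two. So each piece has a type, and a piece whose type is larger is a single hyperedge with only singular vertices.

The pieces of $S_t$ are obtained by cutting $S_t$ at its singular vertices. Each hangs from a singular vertex by one hyperedge. Thus $S_t$ has at most $\Delta y$ pieces, and they contain at most $(\Delta+1)y$ singular vertices, counted with multiplicity.

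**The weight of one shape.** A *shape* is an isomorphism class of quadruples, with $i$ and $j$ fixed. For a piece $P$, let $\operatorname{aut}^\circ(P)$ count its automorphisms that fix all its singular vertices. A shape has at most $n^v/\prod_P\operatorname{aut}^\circ(P)$ realizations.

The automorphisms of $S_t$ that fix every singular vertex form a subgroup of index at most $(dM)^y$. They can only permute pieces that hang from the same vertex. Therefore
$$\operatorname{aut}(S_t)\le(dM\,\Delta!)^y\prod_{P\subseteq S_t}\operatorname{aut}^\circ(P).$$
A piece with $\operatorname{aut}^\circ(P)>1$ lies in exactly two copies. Hence
$$\operatorname{aut}(S_1)\operatorname{aut}(S_3)=\prod_{t=1}^4\operatorname{aut}(S_t)^{1/2}\le(CM)^{2y}\prod_P\operatorname{aut}^\circ(P).$$

Since $|\bar A_e|,|\bar B_e|\le q^{-1/2}$, the expectation in (4) is at most $\rho^{2a}q^{-k/2}$ in absolute value. Using $n^{d-1}q\ge\lambda$, one shape contributes at most
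$$(CM)^{2y}n^v\rho^{2a}q^{-k/2}\le(CM)^{2y}\,n^{2(d-1)M}\rho^{2a}\lambda^{-k/2}n^{-r}.\tag{9}$$

**The number of shapes.** Label the singular vertices $1,\dots,y$, and note that $y\le4dM$. Record the following data:

1. the common class of $S_1$ and $S_2$ in $\mathcal T$;
2. the positions of the labels in $S_1$ and $S_2$, and the types of their pieces;
3. the number and sizes of the pieces of type $\{3,4\}$, and for each whether it is the root hyperedge of $S_3$ or which of its $d-1$ subtrees contains it;
4. the classes of these pieces as hypertrees rooted at their top vertex in $S_3$;
5. the labels and positions of their singular vertices.

These data determine the shape. Indeed, every piece lies in $S_1$, lies in $S_2$, or has type $\{3,4\}$, and the pieces are glued along the labels.

Item 1 has $|\mathcal T|$ choices. Items 2, 3, and 5 together have at most $(CM)^{Cy}$ choices. For item 4, suppose that the pieces in one subtree of $S_3$ have sizes $m_1,\dots,m_h$ with sum $m'\le m$. By Lemma 2,
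$$\prod_{l=1}^ht_{m_l}\le\frac{dm\,t_m}{t_{m-m'}}\le CM\,t_m\,\gamma^{-(m-m')} .$$
Multiplying over the $d-1$ subtrees gives at most $(CM)^d|\mathcal T|\gamma^{-(M-a)}$ choices.

So there are at most $(CM)^{Cy}|\mathcal T|^2\gamma^{-(M-a)}$ shapes for each value of $y$. Multiply by (9), sum over $y\le C(k+r+1)$, and divide by $\bar\Phi^2$. Since $M=O(\log n)$ and $\gamma\rho^2\ge\theta$, the lemma follows. ∎
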